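\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Tp}{\mathbb T^{>\mathbb R}}
\newcommand{\Rae}{\mathbb R_{\mathrm{an},\exp}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\bl}{\boldsymbol\ell}

\begin{document}

\title{Normal forms of hyperbolic transseries and their realization by germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the hyperbolic elements of the full field of logarithmic-exponential transseries up to parabolic changes of variables, and we realize the normalizing transseries by germs of functions. We give necessary and sufficient conditions for the pointwise and for the uniform convergence of generalized Koenigs sequences, answering a question of Peran, Resman, Rolin and Servi. For germs definable in an o-minimal structure, the limit generates a Hardy field. For germs definable in $\Rae$, the limit and the formal normalization satisfy the same definable equations and inequalities, derivatives included. Every formal conjugacy between such germs other than the identity, hyperbolic or not, is realized in this sense. In a general o-minimal structure, adjoining the limit can destroy o-minimality.
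\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A normal form problem for transseries has two sides. The formal side asks for a simplest element in each conjugacy class. The analytic side asks whether, when the transseries are expansions of actual germs, the formal change of variables is the expansion of an actual one. Both are motivated by the return maps of polycycles \cite{Ec}. The second is delicate because a transseries may have transfinitely many terms, while an asymptotic expansion in the sense of Poincar\'e sees only the first $\omega$ of them.

For \emph{hyperbolic} transseries $f=\lambda z+\cdots$, $0<\lambda<1$, the formal side was treated in \cite{MRRZ} for series in $z$ and $\log z$. Peran, Resman, Rolin and Servi \cite{PRRS} treated \emph{logarithmic} transseries, which involve real powers of $z$ and integer powers of iterated logarithms. They show that a unique \emph{parabolic} transseries $\varphi=z+\cdots$ conjugates $f$ to an explicit truncation $f_0$ of $f$. They also show that the generalized Koenigs sequence $f_0^{\circ(-n)}\circ h\circ f^{\circ n}$ tends to $\varphi$ coefficientwise exactly when $h$ has the same leading block as $\varphi$. They raise the question of the pointwise or uniform convergence of such sequences of functions.

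Our Main Theorem goes further in three directions. First, the normal form is obtained for all hyperbolic logarithmic-exponential transseries. Secondly, the convergence question is answered by a necessary and sufficient condition, with no regularity assumption on $f$ and no restriction on the parabolic germ $h$. Thirdly, and this is the main point, we identify the limit. If $f$ is definable in $\Rae$, the limit has the formal normalization as its expansion \emph{beyond all orders}: a definable differential equation or inequality holds for one if and only if it holds for the other. We then remove the hyperbolicity assumption from this last statement, and extend the formal classification to all transseries of exponentiality zero.

Let us situate these results. Conjugacy by arbitrary transseries is understood in exponentiality zero through Edgar's solution of Abel's equation \cite{Ed2}; see \cite{B2} for larger fields. Parabolic conjugacy is a finer relation. It was studied by Peran \cite{P1,P2} for parabolic and strongly hyperbolic logarithmic transseries, and by Bagayoko \cite{B1} for parabolic series whose monomials are polynomially bounded. Our formal statements are short deductions from Edgar's theorem and the monotonicity of composition \cite{Ed1,Ma}. They may overlap with work on normal forms in larger fields that is mentioned in \cite{B1,Ma}, of which we have seen no account.

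On the analytic side, convergence criteria for a linear normal form are in \cite{Se,DF}, and hyperbolic Dulac germs, whose expansions have length at most $\omega$, are linearized in \cite{PRRS2}. The Abel functions we use are the classical ones of regular iteration \cite{Sz}. Hardy fields generated by difference equations go back to Boshernitzan \cite{Bo1,Bo2}. For differentially algebraic transseries, a realization in a Hardy field is due to van der Hoeven \cite{vdH}. We know of no earlier result identifying nonlinear conjugacies with their transseries beyond all orders.

The method is to avoid summing series altogether. To compare $\varphi$ with a definable germ $\theta$, we compute the error that $\theta$ makes in the conjugacy equation. This error is definable, and its sign decides the comparison, both for germs and for transseries. The same device applies to each derivative of $\varphi$ in turn, and cell decomposition does the rest.

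One would like to conclude that $\varphi$ is itself definable in an o-minimal expansion of the given structure. We show that this is false in general. For $\Rae$ we leave it open.

\section{The main result and its setting}

\subsection{Notation}

Let $\T$ be the field of logarithmic-exponential series \cite{DMM2}. We write its elements in an infinite variable or, near the fixed point, in the reciprocal infinitesimal variable $z$. We write $u\preceq v$ if $|u|\le n|v|$ for some $n\in\mathbb N$, $u\prec v$ if $v\not\preceq u$, and $u\sim v$ if $u-v\prec v$. The symbol $o(1)$ denotes an element $\prec1$. Every $u\in\T$ has a \emph{limit} $\lim u\in[-\infty,+\infty]$, namely its standard part. Signs take the three values $+,-,0$.

A transseries or a germ $f$ at $0^+$ is \emph{parabolic} if $f\sim z$, and \emph{hyperbolic} if $f\sim\lambda z$ with $0<\lambda<1$. The case $\lambda>1$ reduces to this one by inversion. Put $\bl_1=-1/\log z$ and $\bl_{k+1}=\bl_1\circ\bl_k$. We call $w\in\T$ \emph{negligible} if
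\[
w\prec z\bl_1\cdots\bl_k\qquad\text{for every }k\ge1 .
\]
For hyperbolic $f\in\T$, let $f_0$ be the sum of the terms of $f$ that are not negligible. It is a truncation of $f$, and $f-f_0$ is negligible.

Let $\cR$ be an o-minimal expansion of the real exponential field. By \cite{Sp}, every o-minimal expansion of the real field has such an expansion. \emph{Definable} means definable in $\cR$ with parameters. The main example is $\Rae$, generated by $\exp$ and the restricted analytic functions. A germ $f$ definable in $\Rae$ has an expansion $\hat f\in\T$, and a definable set $D\subseteq\R^n$ has an extension $D(\T)\subseteq\T^n$; see Subsection~\ref{ss:facts}.

\begin{defn}
Let $y$ be an $n$-tuple of germs, at $0^+$ or at $+\infty$.
\begin{enumerate}
\item $y$ is \emph{non-oscillating} if, for each definable $D\subseteq\R^n$, it is eventually in $D$ or eventually outside $D$.
\item For $\cR=\Rae$, a tuple $\hat y\in\T^n$ is a \emph{complete expansion} of $y$ if, for each definable $D\subseteq\R^n$,
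\[
y\text{ is eventually in }D\iff\hat y\in D(\T).
\]
\end{enumerate}
Let $\varphi$ be a germ which is $C^r$ for each $r$, on an interval that may depend on $r$, and put $J^r\varphi=(\mathrm{id},\varphi,\varphi',\dots,\varphi^{(r)})$. We say that $\varphi$ is \emph{$\cR$-Hardian} if every $J^r\varphi$ is non-oscillating. We say that $\hat\varphi\in\T$ is a \emph{complete expansion} of $\varphi$ if $J^r\hat\varphi$ is one of $J^r\varphi$ for every $r$.
\end{defn}

Taking complements shows that a tuple with a complete expansion is non-oscillating.

\subsection{The main result}

\begin{mainthm}
Let $0<\lambda<1$.

\smallskip\noindent\textup{1.} Let $f,g\in\T$ with $f\sim g\sim\lambda z$. There is a parabolic $\varphi\in\T$ with $\varphi\circ f=g\circ\varphi$ if and only if $f-g$ is negligible, and then $\varphi$ is unique. Hence $f_0$ is a normal form of $f$ and a complete invariant, and it is a truncation of every element of the class of $f$. In particular, $f$ is parabolically linearizable if and only if $f-\lambda z$ is negligible.

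\smallskip\noindent\textup{2.} Let $f\sim g\sim\lambda z$ and $h\sim z$ be germs at $0^+$. Assume that $g$ is $C^1$ and that $zg'/g$ is monotone. Represent $g$ by a diffeomorphism of $(0,+\infty)$ with $g(z)<z$, and put
\[
\varphi_n=g^{\circ(-n)}\circ h\circ f^{\circ n}.
\]
For small $z$, the sequence $\varphi_n(z)$ has a limit $\varphi(z)\in(0,+\infty)$ if and only if the series
\begin{equation}\label{eq:series}
\sum_{j\ge0}\log\frac{f(f^{\circ j}(z))}{g(f^{\circ j}(z))}
\end{equation}
converges. The limit does not depend on $h$. Moreover, the following are equivalent:
\begin{enumerate}
\item[(a)] the series \eqref{eq:series} converges uniformly near $0$;
\item[(b)] $\log\varphi_n$ converges uniformly near $0$;
\item[(c)] some parabolic germ $\psi$ satisfies $\psi\circ f=g\circ\psi$.
\end{enumerate}
In that case $\psi=\varphi$.

\smallskip\noindent\textup{3.} Let $f\sim g\sim\lambda z$ be definable in $\cR$. Then \textup{(a)--(c)} hold if and only if
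\begin{equation}\label{eq:int}
\int_0\frac{|f(z)-g(z)|}{z^2}\,dz<\infty ,
\end{equation}
and then $\varphi$ is an $\cR$-Hardian germ of diffeomorphism. If \eqref{eq:int} fails, $\varphi_n(z)$ has no limit in $(0,+\infty)$ for any small $z$.

\smallskip\noindent\textup{4.} Let moreover $\cR=\Rae$. Then \eqref{eq:int} holds if and only if $\hat f-\hat g$ is negligible. In that case the parabolic transseries $\hat\varphi$ conjugating $\hat f$ to $\hat g$ is a complete expansion of $\varphi$. The normal form of $\hat f$ is the expansion of a definable germ $f_0$, so this applies to $g=f_0$.
\end{mainthm}

\begin{remarks}
1. For a logarithmic transseries $f$, our $f_0$ is the normal form of \cite{PRRS}. By uniqueness, $\varphi$ is then the normalization found there. We do not extend the coefficientwise convergence statement of \cite{PRRS} to $\T$. Parts 2--4 concern convergence of functions instead.

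2. Let $\cH$ be the Hardy field of definable germs. In part 3, every differential polynomial in $\varphi$ over $\cH$ has eventually constant sign, so $\varphi$ generates a Hardy field $\cH\langle\varphi\rangle$. In part 4, $\varphi\mapsto\hat\varphi$ extends the expansion map to an embedding $\cH\langle\varphi\rangle\to\T$ of ordered differential fields. Thus no nonzero element of $\cH\langle\varphi\rangle$, however flat, is invisible to the formal calculus.

3. In part 2, conditions (a)--(c) hold as soon as
\[
f-g=O(z\bl_1\cdots\bl_{k-1}\bl_k^{1+\varepsilon})
\]
for some $k\geq 1$ and $\varepsilon>0$. The series \eqref{eq:series} diverges if $f-g\ge\varepsilon z\bl_1\cdots\bl_k$. Both claims follow from Lemma~\ref{lem:sum}. For $g=\lambda z$ these are the thresholds of \cite{DF}.
\end{remarks}

\begin{example}
1. For
\[
f=\lambda z+ze^{-1/\sqrt{\bl_2}}+z\bl_1^{1/2}+z\bl_1^{3/2}+ze^{-1/\sqrt{\bl_1}}+e^{-1/z},
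\]
the normal form consists of the first three terms.

2. For $f=\lambda z+z\bl_1+z\bl_1^2$ we have $f_0=\lambda z+z\bl_1$. The classical Koenigs sequence $\lambda^{-n}f^{\circ n}$ diverges. By \cite{PRRS}, the sequence $f_0^{\circ(-n)}\circ f^{\circ n}$ does not tend to the normalization coefficientwise. As a sequence of functions it nevertheless converges uniformly, and the formal normalization is a complete expansion of its limit.
\end{example}

\subsection{Beyond the hyperbolic case}

Exponentiality is recalled in (F2) below. It is zero for every positive infinitesimal transseries that lies between two positive powers of $z$. Together with part 1 of the Main Theorem, the next result classifies all transseries of exponentiality zero under parabolic conjugacy; those above $z$ are treated by inversion.

\begin{thm}\label{thm:formal}
Let $f,g\in\T$ have exponentiality zero, with $0<f<z$ and $0<g<z$, and suppose that $f$ is not hyperbolic. Then $f$ and $g$ are conjugate by a parabolic transseries if and only if
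\[
g/z=(f/z)\circ\psi\qquad\text{for some parabolic }\psi\in\T .
\]
\end{thm}

For instance, a series with leading term $az^\alpha\bl_1^m$, where $a>0$ and $\alpha>1$, is parabolically conjugate to that term. The class of $z\bl_1$ consists of the series $z\bl_1+w$ with $w\prec z\bl_1^2$.

The realization statement needs no assumption on type or exponentiality.

\begin{thm}\label{thm:real}
Let $f\ne\mathrm{id}$ and $g$ be positive germs at $0^+$ that tend to $0$ and are definable in $\Rae$. Every positive infinitesimal $\hat\varphi\in\T$ with $\hat\varphi\circ\hat f=\hat g\circ\hat\varphi$ is a complete expansion of a germ $\varphi$ with $\varphi\circ f=g\circ\varphi$.
\end{thm}

Finally, the conclusion of part 3 cannot be strengthened to o-minimality.

\begin{thm}\label{thm:counter}
There is a $C^\infty$ map $f\colon[0,1]\to[0,1]$ with $f\sim z/2$ such that $(\R,+,\cdot,f)$ is o-minimal, but no o-minimal expansion of this structure defines the germ of the parabolic linearization of $f$.
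\end{thm}

\section{Preliminaries to the proof of the Main Theorem}

\subsection{Known facts on transseries}\label{ss:facts}

We now use an infinite variable $x$. Let $\Tp$ be the set of positive infinite transseries. Let $l_k=\log_k x$ and $\exp_k$ be the iterated logarithms and exponentials, with $l_0=x$ and $\exp_{-k}=\log_k$. From here on, $\cH$ is the field of definable germs at $+\infty$. We use the following results.

\smallskip\noindent(F1) \cite{DMM2,ADH} The ordered differential field $\T$ has constant field $\R$, and every element has an antiderivative. If $u>\R$ then $u'>0$, and if $0<u\prec1$ then $u'<0$. If $u\prec v$ and $\lim v\in\{0,\pm\infty\}$, then $u'\prec v'$; conversely, $u'\prec v'$ and $v\succ1$ imply $u\prec v$. Each element of $\Tp$ exceeds some $l_k$. The monomials of a given transseries all exceed $1/\exp_N$ for some $N$.

\smallskip\noindent(F2) \cite{DMM1,DMM2,Ed2} The field $\T$ is an elementary extension of $\Rae$. The set $\Tp$ is a group under composition, and the chain rule holds. For $Y\in\Tp$, the map $u\mapsto u\circ Y$ is an automorphism of $\T$ over $\Rae$. There is an integer $p$, the \emph{exponentiality} of $Y$, with $\log_k\circ\, Y\circ\exp_k\sim\exp_p$ for large $k$. It is additive under composition and nondecreasing in $Y$. The exponentiality of a positive infinitesimal $f$ is that of $1/f(1/x)$.

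\smallskip\noindent(F3) \cite[Prop.~4.9]{Ed1}, \cite{Ma} For $u\in\T$ and $Y_1<Y_2$ in $\Tp$, the difference $u\circ Y_2-u\circ Y_1$ has the sign of $u'$.

\smallskip\noindent(F4) \cite[Thm.~4.4]{Ed2} If $F\in\Tp$ has exponentiality zero and $F>x$, there is $A\in\Tp$ with $A\circ F=A+1$. We call $A$ a \emph{formal Abel function} of $F$.

\smallskip\noindent(F5) \cite{DMM1,DMM2} For $\cR=\Rae$, evaluating $\theta\in\cH$ at $x\in\T$ defines an embedding $\theta\mapsto\hat\theta$ of ordered differential fields. Its image is closed under truncation.

\smallskip
By (F2), $\hat\theta\circ Y=\theta(Y)$ for $Y\in\Tp$, so this embedding respects composition. By elementarity, $\hat\theta$ is a complete expansion of $\theta$.

\subsection{The logarithmic chart}

To a germ or transseries $f$ at $0^+$ we associate $F(x)=-\log f(e^{-x})$, and we use capital letters in the same way for $g,h,\varphi,\psi$. This correspondence respects composition. Parabolic elements become those of the form $x+o(1)$, which we also call parabolic. The condition $f\sim\lambda z$ becomes
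\[
F=x+c+o(1),\qquad c=-\log\lambda>0 .
\]
At $z=e^{-x}$ we have $G'=zg'/g$ and $\bl_1\cdots\bl_k=l_k'$. If $f\sim g\sim\lambda z$, then
\[
G-F=\log(f/g)=(1+o(1))\,\frac{f-g}{\lambda z}.
\]
Hence \eqref{eq:int} says that $F-G$ is integrable at $+\infty$, and $f-g$ is negligible if and only if $F-G$ belongs to
\[
I:=\{w\in\T:\ w\prec l_k'\text{ for all }k\ge1\}.
\]
Once $F$ is fixed, we write $\Delta u=u\circ F-u$.

\begin{lem}\label{lem:chart}
Let $\alpha,\beta$ be definable germs of homeomorphisms between neighbourhoods of $0^+$ or $+\infty$, such that $\alpha\circ\Phi\circ\beta$ is defined. If $\Phi$ is $\cR$-Hardian, so is $\alpha\circ\Phi\circ\beta$. If $\hat\Phi$ is a complete expansion of $\Phi$, then $\hat\alpha\circ\hat\Phi\circ\hat\beta$ is one of $\alpha\circ\Phi\circ\beta$.
\end{lem}

\begin{proof}
By the chain rule, $J^r(\alpha\circ\Phi\circ\beta)=\Xi((J^r\Phi)\circ\beta)$ for a definable map $\Xi$, and the same identity holds in $\T$. Composing with $\beta$ does not affect eventual membership in a set $D$. By (F2), composing with $\hat\beta$ does not affect membership in $D(\T)$.
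\end{proof}

All our statements may therefore be proved in the logarithmic chart.

\subsection{Differences of transseries}

\begin{lem}\label{lem:secant}
For $u\in\T$ and $Y_1\ne Y_2$ in $\Tp$,
\[
\lim\frac{u\circ Y_2-u\circ Y_1}{Y_2-Y_1}=\lim u'.
\]
In particular, a formal Abel function $A$ of $F$ satisfies $\lim A'=\lim 1/(F-x)$.
\end{lem}

\begin{proof}
Apply (F3) to $u-bx$ for every $b\in\R$. Then take $u=A$, $Y_1=x$, $Y_2=F$.
\end{proof}

\begin{lem}\label{lem:I}
Let $F=x+c+o(1)\in\T$ with $c>0$, and let $u\in\T$. Then $u\preceq1$ if and only if $\Delta u\in I$. Moreover, a germ $w$ definable in $\Rae$ is integrable at $+\infty$ if and only if $\hat w\in I$.
\end{lem}

\begin{proof}
By (F1), exactly one of the following holds:
\begin{enumerate}
\item[(i)] $u\preceq1$, and $|u'|\le(-1/l_k)'$ for some $k$;
\item[(ii)] $u\succ1$, and $|u'|\ge l_k'$ for some $k\geq1$.
\end{enumerate}
Also $(1/l_k)'\in I$, since $1/l_k\prec l_j$ for all $j$. Applying the alternative to an antiderivative of $\hat w$ gives the last assertion.

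From $\Delta l_0\sim c$ and $\Delta l_{k+1}=\log(1+\Delta l_k/l_k)$ we get $\Delta l_k\sim c\,l_k'$ by induction. Hence also $\Delta(-1/l_k)\sim c\,(-1/l_k)'$. In case (i), (F3) applied to $-1/l_k\pm u$ gives $|\Delta u|\le\Delta(-1/l_k)$, so $\Delta u\in I$. In case (ii) it gives $|\Delta u|\ge\Delta l_k$, so $\Delta u\notin I$.
\end{proof}

\subsection{Differences of germs}

In this subsection $F=x+c+o(1)$ is an arbitrary germ at $+\infty$, with $c>0$.

\begin{lem}\label{lem:sum}
Let $w\ge0$ be a monotone germ. If $w$ is integrable, then $\sum_jw\circ F^{\circ j}$ converges uniformly near $+\infty$, and its sum tends to $0$ at $+\infty$. Otherwise its partial sums tend to $+\infty$, uniformly on each bounded interval far enough to the right.
\end{lem}

\begin{proof}
For large $x$ we have $x+cj/2\le F^{\circ j}(x)\le x+2cj$. Compare the sum with an integral.
\end{proof}

\begin{lem}\label{lem:sign}
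If a germ $u$ tends to $0$ and $\Delta u$ has eventually constant sign, then $u$ has eventually the opposite sign. The same holds for $u\prec1$ in $\T$, when $F\in\T$.
\end{lem}

\begin{proof}
For germs, $u=-\sum_{j\ge0}(\Delta u)\circ F^{\circ j}$. In $\T$, $\Delta u$ has the sign of $u'$ by (F3), and this is opposite to the sign of $u$ by (F1).
\end{proof}

\begin{lem}\label{lem:abel}
Let $G=x+c+o(1)$ be a $C^1$ germ with $G'$ monotone. There is a $C^1$ germ $B$ such that $B\circ G=B+1$ and $B'$ is monotone with limit $1/c$. If $G$ is definable, then $B$ is eventually $C^k$ for each $k$, and $B^{(k)}\to0$ for $k\ge2$.
\end{lem}

We call $B$ a \emph{regular Abel function} of $G$.

\begin{proof}
Since $G-x$ converges and $G'$ is monotone, $G'-1$ tends to $0$, has constant sign and is integrable. The same is true of the monotone germ $L=\log G'$. By Lemma~\ref{lem:sum} we can define $B$, up to a constant, by
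\begin{equation}\label{eq:abel}
\log(cB')=\sum_{j\ge0}L\circ G^{\circ j}.
\end{equation}
Then $B'$ is continuous and monotone, it tends to $1/c$, and $(B'\circ G)\,G'=B'$. So $B\circ G-B$ is constant, and it equals its limit $1$.

Let $G$ be definable. Each $L^{(i)}$ is eventually monotone, tends to $0$ and is integrable. Suppose that $B$ is $C^k$ near $+\infty$ with $B',\dots,B^{(k)}$ bounded; this holds for $k=1$. The derivatives of orders $1,\dots,k$ of $G^{\circ j}=B^{-1}\circ(B+j)$ are then bounded independently of $j$. So the derivatives of these orders of $L\circ G^{\circ j}$ are bounded by $C\sum_{i=1}^k|L^{(i)}|\circ G^{\circ j}$, on a half-line and with a constant $C$ independent of $j$. By Lemma~\ref{lem:sum}, \eqref{eq:abel} can be differentiated $k$ times termwise, and the resulting sums tend to $0$. Thus $B$ is $C^{k+1}$ and $B'',\dots,B^{(k+1)}\to0$.
\end{proof}

\subsection{Adjoining one germ}

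Let $y$ be non-oscillating and let $\theta$ be a definable function. Comparing $\theta(y)$ with real constants shows that it has eventually constant sign and has a limit in $[-\infty,+\infty]$. If $\hat y$ is a complete expansion of $y$, then $\theta(\hat y)$ has the same sign and the same limit.

\begin{lem}\label{lem:adjoin}
Let $y$ be a non-oscillating $n$-tuple and $t$ a germ. Suppose that $t-\theta(y)$ has eventually constant sign for every definable $\theta\colon\R^n\to\R$. Then $(y,t)$ is non-oscillating. If $\hat y$ is a complete expansion of $y$, and this sign is always that of $\hat t-\theta(\hat y)$, then $(\hat y,\hat t)$ is a complete expansion of $(y,t)$.
\end{lem}

\begin{proof}
Take a cell decomposition of $\R^{n+1}$ compatible with a definable set $D$; see \cite[Ch.~3]{vdD}. The tuple $y$ eventually stays in one cell $C$ of the induced decomposition of $\R^n$. Over $C$, membership of $(y,t)$ in $D$ depends only on the signs of finitely many differences $t-\theta_i(y)$. In the second case $\hat y\in C(\T)$, and $D(\T)$ has the same description over $C(\T)$.
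\end{proof}

\section{The proof of the Main Theorem}

\subsection{Proof of part 1}\label{ss:one}

Let $F,G=x+c+o(1)$ in $\T$, with formal Abel functions $A,B$. A series $\Phi\in\Tp$ satisfies $\Phi\circ F=G\circ\Phi$ if and only if $\Delta(B\circ\Phi-A)=0$. By (F3), this means that $B\circ\Phi-A$ is constant. So the conjugacies from $F$ to $G$ are the series
\begin{equation}\label{eq:Phis}
\Phi_s=B^{-1}\circ(A+s),\qquad s\in\R .
\end{equation}
This description is valid for all $F,G>x$ of exponentiality zero.

By Lemma~\ref{lem:secant}, $A'\sim B'\sim1/c$ and
\[
A+s-B=B\circ\Phi_s-B=(1/c+o(1))(\Phi_s-x).
\]
Hence $\Phi_s$ is parabolic if and only if $B-A=s+o(1)$. There is at most one such $s$, and there is one if and only if $B-A\preceq1$. Finally,
\[
\Delta(B-A)=B\circ F-B\circ G=(1/c+o(1))(F-G).
\]
By Lemma~\ref{lem:I}, $B-A\preceq1$ if and only if $F-G\in I$. The remaining assertions follow because $f-g$ is negligible exactly when $f_0=g_0$. \qed

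\subsection{Proof of part 2}

Now $G$ is a diffeomorphism of $\R$ with $G(x)>x$. Its regular Abel function $B$ extends, by the equation $B\circ G=B+1$, to a diffeomorphism of $\R$. Choose a half-line on which $|F-x-c|$ and $|G-x-c|$ are less than $c/4$, and on which $B'$ is monotone with values in $[1/(2c),2/c]$.

For $x$ in this half-line, put $x_j=F^{\circ j}(x)$ and $d_j=F(x_j)-G(x_j)$. Up to sign, $\sum d_j$ is the series \eqref{eq:series}. We have
\[
B(x_{j+1})-B(x_j)-1=B(F(x_j))-B(G(x_j))=w_jd_j,
\]
where $w_j$ is a value of $B'$ on the interval $[x_j+3c/4,\,x_j+5c/4]$. These intervals are disjoint and move to the right. So $(w_j)$ is monotone, with values in $[1/(2c),2/c]$. Abel's summation by parts, applied with the weights $w_j$ and $1/w_j$, shows that $\sum d_j$ converges if and only if $\sum w_jd_j$ does. The constants involved depend only on $c$, so the same is true of uniform convergence in $x$.

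Since $B(\Phi_n(x))=B(H(x_n))-n$, we obtain
\begin{equation}\label{eq:koenigs}
B(\Phi_n(x))=B(x)+\sum_{j<n}w_jd_j+e_n(x),\qquad e_n(x):=B(H(x_n))-B(x_n).
\end{equation}
Here $e_n\to0$ uniformly, because $H-x\to0$ and $x_n\ge x+3cn/4$. This proves the pointwise statement and the independence of $H$.

Assume (a). Each term $w_jd_j$ tends to $0$ as $x\to+\infty$, so the uniformly convergent sum does too. Since $B^{-1}$ is Lipschitz near $+\infty$, \eqref{eq:koenigs} gives (b).

Assume (b). Each $\Phi_n$ is parabolic, hence so is the uniform limit $\Phi$. Passing to the limit in $\Phi_n\circ F=G\circ\Phi_{n+1}$ gives (c).

Assume (c), and take $H=\Psi$. Then $\Phi_n=\Psi$ for all $n$ on a fixed half-line. So $\sum w_jd_j$ converges uniformly there by \eqref{eq:koenigs}. This gives (a), and also $\Phi=\Psi$. \qed

\subsection{Comparison with definable germs}\label{ss:compare}

In this subsection $F,G=x+c+o(1)$ are definable, $A,B$ are regular Abel functions of $F,G$, and
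\[
\Phi=B^{-1}\circ(A+s)\qquad\text{for some }s\in\R.
\]
Thus $\Phi\circ F=G\circ\Phi$. By Lemma~\ref{lem:abel}, $\Phi'\to1$ and $\Phi^{(k)}\to0$ for $k\ge2$.

When $\cR=\Rae$, we also consider formal Abel functions $\tilde A,\tilde B$ of $\hat F,\hat G$, and any $\hat\Phi\in\Tp$ with $\hat\Phi\circ\hat F=\hat G\circ\hat\Phi$. No relation between $\Phi$ and $\hat\Phi$ is assumed yet. By \eqref{eq:Phis}, $\hat\Phi'=\tilde A'/(\tilde B'\circ\hat\Phi)\sim1$. So $\hat\Phi\sim x$ and $\hat\Phi^{(k)}\prec1$ for $k\ge2$.

For $\theta\in\cH$ with $\theta\sim x$, put
\[
u=B\circ\theta-B\circ\Phi,\qquad E=\theta\circ F-G\circ\theta\in\cH .
\]
Since $B\circ\Phi\circ F=B\circ\Phi+1$, we have $\Delta u=B\circ\theta\circ F-B\circ G\circ\theta$. By the mean value theorem,
\begin{equation}\label{eq:error}
u=(1/c+o(1))(\theta-\Phi),\qquad\Delta u=(1/c+o(1))\,E .
\end{equation}
By Lemma~\ref{lem:secant}, the same relations hold in $\T$ between $\tilde u=\tilde B\circ\hat\theta-\tilde B\circ\hat\Phi$, $\hat\theta-\hat\Phi$ and $\hat E$.

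These relations will locate $\Phi$ among the definable germs. The next proposition shows that nothing more is needed.

\begin{prop}\label{prop:jets}
If $(x,\Phi)$ is non-oscillating, then $\Phi$ is $\cR$-Hardian. If $(x,\hat\Phi)$ is a complete expansion of $(x,\Phi)$, then $\hat\Phi$ is a complete expansion of $\Phi$.
\end{prop}

\begin{proof}
Let $k\ge1$, and suppose that $y=J^{k-1}\Phi$ is non-oscillating. Put $t=\Phi^{(k)}$. Differentiate $\Phi\circ F=G\circ\Phi$ up to $k$ times, and solve successively for $\Phi'\circ F,\Phi''\circ F,\dots$. This gives definable maps $\Theta,\mu,\rho$ such that
\begin{equation}\label{eq:linear}
y\circ F=\Theta(y),\qquad \mu(y)\cdot(t\circ F)-t=\rho(y),\qquad\mu(y)=\frac{(F')^k}{G'\circ\Phi}.
\end{equation}
Put $b=(A')^k/(B'\circ\Phi)$. This germ has a finite positive limit. The identities $(A'\circ F)F'=A'$ and $(B'\circ G)G'=B'$ give
\[
\frac b{b\circ F}=\mu(y).
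\]

Let $\theta$ be a definable function and put $\eta=t-\theta(y)$. Since $t$ has a finite limit and $\theta(y)$ has a limit, $\eta$ has a limit. If it is nonzero, it gives the eventual sign of $\eta$. If it is zero, then $\eta/b\to0$, and by \eqref{eq:linear}
\begin{equation}\label{eq:key}
b\,\Delta(\eta/b)=\mu(y)\cdot(\eta\circ F)-\eta=\rho(y)-\mu(y)\,\theta(\Theta(y))+\theta(y).
\end{equation}
The right-hand side is a definable function of $y$, so it has eventually constant sign. By Lemma~\ref{lem:sign}, $\eta$ has eventually the opposite sign. By Lemma~\ref{lem:adjoin}, $J^k\Phi=(y,t)$ is non-oscillating. This proves the first assertion by induction.

Suppose now that $\hat y=J^{k-1}\hat\Phi$ is a complete expansion of $y$. Put $\hat t=\hat\Phi^{(k)}$ and $\hat\eta=\hat t-\theta(\hat y)$. Then $\lim\hat\eta=\lim\eta$, so the signs of $\hat\eta$ and $\eta$ agree if this limit is nonzero. Assume that it is zero. By the chain rule and (F5), the identities \eqref{eq:linear} hold for $\hat y,\hat t,\hat F$, with the same maps $\Theta,\mu,\rho$. By (F2), $\theta(\hat y)\circ\hat F=\theta(\Theta(\hat y))$. So \eqref{eq:key} holds in $\T$, with $b$ replaced by $(\tilde A')^k/(\tilde B'\circ\hat\Phi)$. Its right-hand side has the same sign at $\hat y$ as it eventually has at $y$. By Lemma~\ref{lem:sign}, the signs of $\hat\eta$ and $\eta$ agree again. Lemma~\ref{lem:adjoin} completes the induction.
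\end{proof}

\subsection{Proof of parts 3 and 4}

Let $F,G$ be definable. Then $G'$ is monotone, so part 2 applies. The germ $F-G$ is monotone and has constant sign. By Lemma~\ref{lem:sum}, the series \eqref{eq:series} converges uniformly if $F-G$ is integrable, and diverges at all small $z$ otherwise.

Suppose that $F-G$ is integrable, and let $\Phi=x+o(1)$ be the limit of the Koenigs sequence. We first check that $P=B\circ\Phi-A$ is constant. We have $P\circ F=P$ and $P=v+o(1)$, where $v=B-A$ satisfies $v'\to0$. Take large $\xi_1,\xi_2$. The difference $F^{\circ n}(\xi_1)-F^{\circ n}(\xi_2)$ stays bounded, because the difference of the values of $A$ at these points is constant. Therefore
\[
P(\xi_1)-P(\xi_2)=v(F^{\circ n}(\xi_1))-v(F^{\circ n}(\xi_2))+o(1)\longrightarrow0\qquad(n\to\infty).
\]
So $\Phi=B^{-1}\circ(A+s)$ for some $s$. In particular $\Phi$ is a germ of diffeomorphism, and Subsection~\ref{ss:compare} applies.

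Let $\theta\in\cH$. If $\theta-x$ does not tend to $0$, then $\theta-\Phi$ has the sign of $\theta-x$. If $\theta-x\to0$, then $u\to0$ in \eqref{eq:error}. By Lemma~\ref{lem:sign}, $\theta-\Phi$ then has the sign of $-E$. By Lemma~\ref{lem:adjoin}, $(x,\Phi)$ is non-oscillating, and Proposition~\ref{prop:jets} gives part 3.

Let $\cR=\Rae$. By Lemma~\ref{lem:I}, $F-G$ is integrable if and only if $\hat F-\hat G\in I$. In that case let $\hat\Phi=x+o(1)$ be the conjugacy given by part 1. The argument of the previous paragraph applies in $\T$. It shows that $\hat\theta-\hat\Phi$ has the sign of $\hat\theta-x$ in the first case, and that of $-\hat E$ in the second. By (F5), these are the signs found for $\theta-\Phi$. Lemma~\ref{lem:adjoin} and Proposition~\ref{prop:jets} show that $\hat\Phi$ is a complete expansion of $\Phi$. Finally, the normal form is a truncation of $\hat f$, so by (F5) it is the expansion of a definable germ. \qed

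\section{Beyond the hyperbolic case}

\subsection{Proof of Theorem~\ref{thm:formal}}

Put $\delta_F=F-x>0$ and $\delta_G=G-x>0$. By assumption, $\lim\delta_F$ is $0$ or $+\infty$. The condition of the theorem reads $\delta_G=\delta_F\circ\Psi$ with $\Psi$ parabolic. Both this condition and parabolic conjugacy imply $\lim\delta_G=\lim\delta_F$, so we assume this equality.

The group property of $\Tp$, applied to $\delta_F,\delta_G$ or to their reciprocals, gives $Y\in\Tp$ with $\delta_F=\delta_G\circ Y$. By (F3), $Y$ is unique, and it is parabolic if and only if
\begin{equation}\label{eq:between}
\delta_F\text{ lies strictly between }\delta_G\circ(x-a)\text{ and }\delta_G\circ(x+a)\text{ for all real }a>0.
\end{equation}
Let $A,B$ be formal Abel functions of $F,G$, and put $u_a=B\circ(x+a)-A$ for $a\in\R$. Then
\[
\Delta u_a=B\circ(F+a)-B\circ G\circ(x+a).
\]
By (F3), $u_a'$ therefore has the sign of $\delta_F-\delta_G\circ(x+a)$. Also, the conjugacy $\Phi_s$ of \eqref{eq:Phis} is parabolic if and only if
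\begin{equation}\label{eq:squeeze}
u_{-a}<s<u_a\qquad\text{for all }a>0 .
\end{equation}

\emph{Case $\lim\delta_F=+\infty$.} Here $\delta_G'>0$, so \eqref{eq:between} says that $u_a'<0<u_{-a}'$ for all $a>0$. By Lemma~\ref{lem:secant}, $B'\prec1$ and all the $u_a$ have the same limit. If \eqref{eq:between} holds, (F1) shows that this limit is neither $+\infty$ nor $-\infty$. Call it $s$. Then (F1), applied to the infinitesimals $u_{\pm a}-s$, gives \eqref{eq:squeeze}. Conversely, \eqref{eq:squeeze} makes $u_a-s$ and $s-u_{-a}$ positive infinitesimals, so $u_a'<0<u_{-a}'$.

\emph{Case $\lim\delta_F=0$.} Here $\delta_G'<0$, so \eqref{eq:between} says that $u_{-a}'<0<u_a'$ for all $a>0$. By Lemma~\ref{lem:secant}, $u_a-u_b>\R$ whenever $a>b$. If \eqref{eq:between} holds, then $\lim u_{a/2}>-\infty$, so $u_a>\R$. Likewise $u_{-a}<\R$. Thus \eqref{eq:squeeze} holds for every $s$. Conversely, \eqref{eq:squeeze} gives $u_{a/2}>s$, so $u_a>\R$ and $u_a'>0$. Likewise $u_{-a}'<0$. \qed

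\subsection{Proof of Theorem~\ref{thm:real}}

Passing to inverses if necessary, we assume $F>x$, and hence $G>x$. Let $\alpha,\beta\in\cH$ tend to $+\infty$. By Lemma~\ref{lem:chart}, we may replace $(F,G,\hat\Phi)$ by
\[
(\beta^{-1}\circ F\circ\beta,\quad\alpha\circ G\circ\alpha^{-1},\quad\hat\alpha\circ\hat\Phi\circ\hat\beta).
\]
The conjugate series $\hat F$ and $\hat G$ have the same exponentiality $p\ge0$.

\smallskip
\emph{Case $p=0$.} We first reduce to $F,G=x+1+o(1)$. Conjugating by an iterated logarithm gives $F\sim x$. One more logarithm gives $F=x+o(1)$, and another gives $F=x+\delta$ with $0<\delta\prec e^{-x}$. Then $\delta'/\delta<-1$ eventually. So $\delta/\delta'$ is bounded, and its derivative $1-\delta\delta''/(\delta')^2$ tends to $0$. Thus $\gamma=-1/\delta'$ tends to $+\infty$ and satisfies $\gamma'\sim1/\delta$. Since $\delta'\to0$, we have $\delta(\xi)\sim\delta(x)$ for $x\le\xi\le x+\delta(x)$. By the mean value theorem, $\gamma\circ F-\gamma\to1$, that is, $\gamma\circ F\circ\gamma^{-1}=x+1+o(1)$. We treat $G$ in the same way. Subsection~\ref{ss:compare} now applies with $c=1$.

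Suppose that $\hat\Phi-\hat\theta\prec1$ for some $\theta\in\cH$. Then $\theta'\to1$. Taking $\alpha=\theta^{-1}$ preserves the form of $G$ and makes $\hat\Phi$ parabolic. Parts 1 and 4 of the Main Theorem finish the proof.

Otherwise $\hat\Phi-\hat\theta\succ1$ for all $\theta\in\cH$, because $\cH$ contains $\R$. Put $\Phi=B^{-1}\circ A$, with regular Abel functions $A,B$. By Lemma~\ref{lem:adjoin} and Proposition~\ref{prop:jets}, it suffices to show that $\theta-\Phi$ eventually has the sign of $\hat\theta-\hat\Phi$, for each $\theta\in\cH$. If $\theta\not\sim x$, both signs are that of $\theta-x$.

Let $\theta\sim x$, and say $\hat\theta>\hat\Phi$; the other case is symmetric. By the formal version of \eqref{eq:error}, $\tilde u>\R$. So $\Delta\tilde u>0$ by (F1) and (F3), and $\Delta\tilde u\notin I$ by Lemma~\ref{lem:I}. Hence $\hat E>0$ and $\hat E\notin I$, so the monotone germ $E$ is positive and not integrable. By \eqref{eq:error}, $\Delta u\ge E/2$ on a half-line $[\xi_0,+\infty)$. Every point of this half-line is $F^{\circ n}(\xi)$ for some $n\geq0$ and $\xi\in[\xi_0,F(\xi_0)]$, and
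\[
u(F^{\circ n}(\xi))\ge u(\xi)+\frac12\sum_{j<n}E(F^{\circ j}(\xi)).
\]
By Lemma~\ref{lem:sum}, $u\to+\infty$. So $\theta>\Phi$ eventually, as required.

\smallskip
\emph{Case $p\ge1$.} Composing $\hat\Phi$ on the left with a suitable $\exp_q$, $q\in\mathbb Z$, and then conjugating by an iterated logarithm, we may assume $\hat\Phi=x+o(1)$. For $n\ge1$ put $\Phi_n=G^{\circ(-n)}\circ F^{\circ n}\in\cH$. We have
\[
\hat\Phi=\hat G^{\circ(-n)}\circ\hat\Phi\circ\hat F^{\circ n}.
\]
The series $\hat G^{\circ(-n)}$ has negative exponentiality, so it is $\prec\sqrt x$, and its derivative is $\prec(\sqrt x)'$. Applying (F3) to $\sqrt x\pm\hat G^{\circ(-n)}$ gives
\[
|\hat\Phi-\hat\Phi_n|\le\Big|\sqrt{\hat\Phi\circ\hat F^{\circ n}}-\sqrt{\hat F^{\circ n}}\Big|\le\big(\hat F^{\circ n}\big)^{-1/2}.
\]
The exponentiality $np$ of $\hat F^{\circ n}$ tends to infinity. By (F1), for large $n$ the difference $\hat\Phi-\hat\Phi_n$ is $\prec$ every monomial of $\hat\Phi$. So $\hat\Phi$ is a truncation of $\hat\Phi_n$. By (F5) it is the expansion of a germ $\Phi\in\cH$. This expansion is complete, and $\Phi\circ F=G\circ\Phi$ because the expansion map is injective and respects composition. \qed

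\section{The normalization need not be o-minimal}

For $\chi\in C^\infty(\R)$ and a finite set $Z\subset\R$, let $\tau_m(\chi,Z)$ be the transcendence degree over $\mathbb Q$ of the numbers $\chi^{(i)}(z)$, for $z\in Z$ and $0\le i\le m$. Following Le Gal \cite{LG}, call $\chi$ \emph{strongly transcendental} if, for every finite $Z$,
\[
\tau_m(\chi,Z)=m|Z|+O(1)\qquad(m\to\infty).
\]
He proves that such functions exist, and that $(\R,+,\cdot,\chi|_{[0,1]})$ is o-minimal for each of them.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Fix a strongly transcendental $\chi$. Put $z_*=1/2$ and $\omega(z)=\exp(-(z-z_*)^{-2})$, with $\omega(z_*)=0$. Define $\varphi\in C^\infty(\R)$ by $\varphi(0)=0$ and
\[
\varphi'=3+\omega\sin\frac1{z-z_*}+\omega^2\frac{\chi}{\sqrt{1+\chi^2}} .
\]
Then $1<\varphi'<5$, so $\varphi$ is a diffeomorphism of $\R$. Let $f=\varphi^{-1}\circ(\varphi/2)$. It maps $[0,1]$ into itself, it satisfies $f\sim z/2$, and $0$ is its only periodic point. Its parabolic linearization is $\varphi/\varphi'(0)$.

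Suppose that an expansion of $(\R,+,\cdot,f|_{[0,1]})$ defines $\varphi$ near $0^+$. Then it defines $\varphi=2^n\varphi\circ f^{\circ n}$ on $(0,1)$. But $\varphi'-3$ changes sign infinitely often near $z_*$, so this expansion is not o-minimal. It remains to prove that $f$ is strongly transcendental.

At a point $z\ne z_*$, all derivatives of $\omega$ and of $\sin(1/(z-z_*))$ lie in one finitely generated field. The $(m-1)$-jet of $\chi$ at $z$ is algebraic over the field generated by this field and the $m$-jet of $\varphi$ at $z$. Hence
\begin{equation}\label{eq:trdeg}
\tau_m(\varphi,Z')=m|Z'|+O(1)\qquad\text{for finite }Z'\not\ni z_* .
\end{equation}
At $z_*$, all derivatives of $\varphi$ of positive order are rational.

Let $X\subset\R$ be finite and put $Z=X\cup f(X)$. Join $z$ to $f(z)$ for each $z\in X\setminus\{0\}$. This makes $Z\setminus\{0\}$ a disjoint union of paths. Choose a root in each path, taking $z_*$ if it lies on the path. Let $Z_0$ be the set of roots other than $z_*$, and put $Z'=Z\setminus\{z_*\}$. Counting edges gives $|Z'|-|Z_0|=|X|$.

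We have $\varphi\circ f=\varphi/2$ and $f'\ne0$. So the $m$-jet of $\varphi$ at either end of an edge $\{z,f(z)\}$ is a rational function of its $m$-jet at the other end and of the $m$-jet of $f$ at $z$. If $0\in X$, the $m$-jet of $\varphi$ at $0$ is a rational function of $\varphi'(0)$ and the $m$-jet of $f$ at $0$, because $2^{-k}\ne1/2$ for $k\ge2$. Starting from the roots, we obtain
\[
\tau_m(\varphi,Z')\le\tau_m(f,X)+m|Z_0|+O(1).
\]
By \eqref{eq:trdeg}, $\tau_m(f,X)\ge m|X|-O(1)$. The reverse inequality is trivial, so $f$ is strongly transcendental.
\end{proof}

The map $f$ above is not analytic, and the example does not apply to $\Rae$. Whether the conjugacies of Theorem~\ref{thm:real} generate o-minimal expansions of $\Rae$ remains open.

\begin{thebibliography}{99}

\bibitem{ADH} M. Aschenbrenner, L. van den Dries, J. van der Hoeven, \emph{Asymptotic Differential Algebra and Model Theory of Transseries}, Ann. of Math. Studies 195, Princeton University Press, 2017.

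\bibitem{B1} V. Bagayoko, \emph{Formal conjugacy and asymptotic differential algebra}, arXiv:2409.17036.

\bibitem{B2} V. Bagayoko, \emph{Ordered groups of formal series, and a conjugacy problem}, arXiv:2509.09186.

\bibitem{Bo1} M. Boshernitzan, \emph{``Orders of infinity'' generated by difference equations}, Amer. J. Math. 106 (1984), 1067--1089.

\bibitem{Bo2} M. Boshernitzan, \emph{Hardy fields and existence of transexponential functions}, Aequationes Math. 30 (1986), 258--280.

\bibitem{DF} D. J. Dewsnap, P. Fischer, \emph{Convergence of Koenigs' sequences}, Real Anal. Exchange 28 (2002/03), 111--120.

\bibitem{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

\bibitem{DMM1} L. van den Dries, A. Macintyre, D. Marker, \emph{Logarithmic-exponential power series}, J. London Math. Soc. (2) 56 (1997), 417--434.

\bibitem{DMM2} L. van den Dries, A. Macintyre, D. Marker, \emph{Logarithmic-exponential series}, Ann. Pure Appl. Logic 111 (2001), 61--113.

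\bibitem{Ec} J. \'Ecalle, \emph{Introduction aux fonctions analysables et preuve constructive de la conjecture de Dulac}, Hermann, 1992.

\bibitem{Ed1} G. A. Edgar, \emph{Transseries: composition, recursion, and convergence}, preprint, 2009.

\bibitem{Ed2} G. A. Edgar, \emph{Fractional iteration of series and transseries}, Trans. Amer. Math. Soc. 365 (2013); arXiv:1002.2378.

\bibitem{vdH} J. van der Hoeven, \emph{Transserial Hardy fields}, Ast\'erisque 323 (2009), 453--487.

\bibitem{LG} O. Le Gal, \emph{A generic condition implying o-minimality for restricted $C^\infty$-functions}, Ann. Fac. Sci. Toulouse Math. (6) 19 (2010), 479--492.

\bibitem{Ma} V. Mantova, \emph{Monotonicity and a Taylor approximation theorem for transseries}, arXiv:2601.07747.

\bibitem{MRRZ} P. Marde\v si\'c, M. Resman, J.-P. Rolin, V. \v Zupanovi\'c, \emph{Formal normal forms and formal embeddings into flows for power-log transseries}, arXiv:1505.05929.

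\bibitem{P1} D. Peran, \emph{Normal forms of parabolic logarithmic transseries}, arXiv:2112.12187.

\bibitem{P2} D. Peran, \emph{Normalization of strongly hyperbolic logarithmic transseries and complex Dulac germs}, arXiv:2302.14527.

\bibitem{PRRS} D. Peran, M. Resman, J.-P. Rolin, T. Servi, \emph{Normal forms of hyperbolic logarithmic transseries}, arXiv:2105.10660.

\bibitem{PRRS2} D. Peran, M. Resman, J.-P. Rolin, T. Servi, \emph{Linearization of complex hyperbolic Dulac germs}, arXiv:2109.00284.

\bibitem{Se} E. Seneta, \emph{On Koenigs' ratios for iterates of real functions}, J. Austral. Math. Soc. 10 (1969), 207--213.

\bibitem{Sp} P. Speissegger, \emph{The Pfaffian closure of an o-minimal structure}, J. Reine Angew. Math. 508 (1999), 189--211.

\bibitem{Sz} G. Szekeres, \emph{Regular iteration of real and complex functions}, Acta Math. 100 (1958), 203--258.

\end{thebibliography}

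\end{document}
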